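# An elementary proof of the Ambrose–Singer theorem for bundles with fibre metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampin and Saunders proved that, for a connection preserving a fibre metric on a bundle with compact fibres, the holonomy algebra is the linear span of the parallel translates of the curvature. We deduce this from two short lemmas. The first identifies that span with the velocities of holonomy along families of loops. The second solves one ordinary differential equation to show that such families give an atlas on the holonomy group. The proof uses no ambient Lie group or groupoid, integrates no Lie algebra or distribution, and needs no separate argument that the span is closed under brackets.

## 1. The theorem

Manifolds and Lie groups are smooth, finite-dimensional, Hausdorff and second countable. Paths are piecewise smooth.

Let $\pi:E\to M$ be a fibre bundle over a connected manifold, with a connection given by a horizontal lift $X\mapsto X^h$. Its curvature is
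$$R(X,Y)=[X,Y]^h-[X^h,Y^h].$$
For $v,w\in T_yM$, the value $R_y(v,w)$ is a vector field on the fibre $E_y$.

We assume that the connection is *complete*: every path $c:[0,1]\to M$ has a horizontal lift on $[0,1]$ from every point of $E_{c(0)}$. This is automatic for compact fibres, since the lift stays in a compact set. Horizontal lifting gives the transport diffeomorphism $P_c:E_{c(0)}\to E_{c(1)}$.

The transports around loops at $x$ form the *holonomy group* $H_x$. Those around contractible loops form a subgroup $H_x^\circ$. Define a linear space of vector fields on $E_x$ by
$$\mathfrak R_x=\operatorname{span}\{P_c^*R_{c(1)}(v,w):\ c(0)=x,\ \ v,w\in T_{c(1)}M\}.$$

A *fibre metric* $g$ is a smooth family of Riemannian metrics $g_y$ on the fibres. The connection *preserves* $g$ if
$$(\mathcal L_{X^h}g)(V,W):=X^h\big(g(V,W)\big)-g([X^h,V],W)-g(V,[X^h,W])=0$$
for all vector fields $X$ on $M$ and all vertical fields $V,W$.

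**Theorem A.** *Assume one of the following:*

* *(a) the fibres are compact and the connection preserves a fibre metric;*
* *(b) $\mathfrak R_x$ is finite-dimensional.*

*Then $H_x$ has a unique Lie group structure for which its action on $E_x$ is smooth. Its identity component is $H_x^\circ$. Its Lie algebra, realized as vector fields on $E_x$, is $\mathfrak R_x$.*

Hypothesis (a) is the setting of the main theorem of Crampin and Saunders [CS, Theorem 4]. It holds for the indicatrix bundle of a Landsberg space, which is the case treated in [CS, Theorem 5].

Crampin and Saunders work in the bundle $\mathfrak K$ whose fibre $\mathfrak K_y$ is the Lie algebra of Killing fields of $g_y$, with the linear connection $\nabla_XV=[X^h,V]$. They describe the holonomy algebra bundle $\mathfrak H$ both as a least invariant subbundle and as the kernel of the holonomy algebroid. We obtain their equality $\mathfrak H=\mathfrak R$ for each description, without assuming that the two agree.

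**Corollary B.** *Assume (a), and let $\mathfrak R=\bigcup_y\mathfrak R_y$.*

1. *Parallel translation for $\nabla$ along $c$ is $P_{c*}$. Thus $\mathfrak R_x$ is the span of the $\nabla$-parallel translates of the curvature fields to $x$.*
2. *$\mathfrak R$ is the least $\nabla$-invariant Lie algebra subbundle of $\mathfrak K$ containing all curvature fields.*
3. *The groupoid $\Theta$ of all transports $P_c$ is a locally trivial Lie groupoid. Its Lie algebroid is $(TM)^h\oplus\mathfrak R$, and the kernel of the anchor is $\mathfrak R$.*

## 2. Earlier proofs and what is new

I know of four earlier routes to case (a).

* **Groupoids.** Crampin and Saunders construct the Lie groupoid of fibre isometries, using the Myers–Steenrod theorem that an isometry group is a Lie group. They then apply Mackenzie's holonomy theorems [Mac, 6.3.19 and 6.4.20], and prove separately that $\mathfrak R_x$ is closed under brackets.

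* **Principal bundles.** Using Myers–Steenrod, one can pass to the principal bundle of isometries from a fixed fibre to the other fibres (compare [He]) and apply the theorem of Ambrose and Singer [AS]. Its standard proof [KN, Chapter II] uses the theorem that arcwise connected subgroups of Lie groups are Lie subgroups, the reduction theorem, and the Frobenius theorem.

* **Variation of transport.** The most direct earlier proofs I know use the classical formula (3) below. See Ballmann [Ba] for vector bundles, and the adaptation by Groeger [Gr], who credits the method to Levi-Civita. These proofs work inside a given Lie group and use the theory of its Lie subgroups. In case (a), that group must again be supplied by Myers–Steenrod. Reckziegel and Wilhelmus [RW] integrate curvature in arbitrary fibre bundles, assuming that the holonomy group is a Lie transformation group.

* **Integration of the algebra.** Michor ([Mi, §12], [KMS, 9.11]) treats complete connections whose transported curvature fields generate a finite-dimensional Lie algebra of complete vector fields. He integrates this algebra by Palais's theorem and constructs a principal bundle inducing the connection.

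Each route obtains a Lie group from a substantial theorem, or from a hypothesis, and then relates it to holonomy and curvature.

**The contribution of this paper is a proof that removes that step.** We identify the space of holonomy velocities before any Lie structure is available (Lemma 1). One ordinary differential equation then produces the charts of $H_x$ (Lemma 2). This replaces all the existence, reduction and integrability theorems listed above. Closure of $\mathfrak R_x$ under brackets becomes a consequence. So does completeness of its elements, which is a hypothesis in Michor's theorem. The metric serves only to bound a dimension.

Several ingredients are borrowed. Formula (3) and the recovery of curvature from small loops are classical. The product map in Lemma 2 is the device of Freudenthal's argument for arcwise connected subgroups (see [KN, Appendix 4]). Describing a transformation group through its parametrized families follows Ramanujam [Ra] in algebraic geometry and Souriau's diffeology, which Magnot [Mag] applies to holonomy.

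The construction uses the inverse function theorem, smooth dependence for ordinary differential equations, and three textbook facts:

* Smooth loops that are homotopic with fixed base point are smoothly homotopic with fixed base point [Le, Chapter 6].
* The fundamental group of a manifold is countable [Le, Chapter 1].
* The Killing fields of a compact Riemannian manifold form a finite-dimensional space. Indeed, they are Jacobi fields along geodesics, so on each component they are determined by their value and covariant derivative at one point.

Cartan's closed subgroup theorem is used only for the uniqueness clause, which ensures that our Lie structure is the one used by other authors.

## 3. Preliminaries

Fix $x\in M$, and write $F=E_x$ and $H=H_x$.

**Local formulas.** In a local trivialization, $v^h=v+\omega(v)$, where $\omega$ is a one-form on the base with values in vector fields on the fibre. Then
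$$R(v,w)=-d\omega(v,w)-[\omega(v),\omega(w)],$$
so curvature commutes with pullback of the bundle.

The transport $P_t$ along $c|_{[0,t]}$ is locally the flow of the time-dependent field $\omega(\dot c)$. Hence, for tensor fields $\theta_t$ on the fibres $E_{c(t)}$,
$$\frac d{dt}P_t^*\theta_t=P_t^*\big(\dot\theta_t+\mathcal L_{\omega(\dot c)}\theta_t\big).\tag{1}$$
For $\theta_t=g_{c(t)}$, the expression in parentheses is $\mathcal L_{X^h}g$ on $E_{c(t)}$, for any $X$ with value $\dot c(t)$ at $c(t)$. Under (a), therefore, every transport is an isometry.

**Finite evaluation.** Let $\mathfrak a$ be a finite-dimensional space of vector fields on $F$. There are points $u_1,\dots,u_N$ such that
$$V\mapsto (V(u_1),\dots,V(u_N))$$
is injective on $\mathfrak a$: while the kernel is nonzero, add a point that lowers its dimension. The coordinates of $V\in\mathfrak a$ are thus linear functions of finitely many values of $V$. It follows that $\mathfrak a$ is closed under pointwise limits, and that a map into $\mathfrak a$ is smooth if its value at each $u\in F$ is smooth.

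**Families.** A *family* is a map $p:U\to H$, with $U\subset\mathbb R^n$ open, of the form $p(z)=P_{c(z,\cdot)}$. Here each $c(z,\cdot)$ is a loop at $x$, and $c:U\times[0,1]\to M$ is smooth on each $U\times[t_i,t_{i+1}]$ for some fixed subdivision of $[0,1]$.

For a family, $(z,u)\mapsto p(z)u$ is smooth, by smooth dependence on parameters. Constant maps are families. Families are closed under smooth substitutions in the parameter. They are also closed under pointwise products and inverses, by concatenating and reversing loops.

Let $\mathfrak h$ be the set of *velocities*
$$u\mapsto \partial_s\big|_{0}\,p(s)u$$
of one-parameter families with $p(0)=\mathrm{id}$. It is a linear space of vector fields on $F$: if $p,q$ have velocities $V,W$, then $p(\lambda s)q(\mu s)$ has velocity $\lambda V+\mu W$.

Every family has a logarithmic derivative
$$\delta p_z:\mathbb R^n\to\mathfrak h,\qquad \delta p_z(v)=\partial_s\big|_0\,p(z)^{-1}p(z+sv),$$
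which is linear in $v$ and pointwise smooth in $z$. For $n=1$ write $\delta p(s)=\delta p_s(1)$. For families on an interval,
$$\delta p=\delta q\ \text{ and }\ p(0)=q(0)\quad\Longrightarrow\quad p=q.\tag{2}$$
Indeed, write $p=rq$. The chain rule gives $\delta p=q^*\delta r+\delta q$. So $\delta r=0$, and each curve $s\mapsto r(s)u$ is constant.

## 4. Proof of Theorem A

**Lemma 1.** *If either $\mathfrak h$ or $\mathfrak R_x$ is finite-dimensional, then $\mathfrak h=\mathfrak R_x$.*

*Proof.* Finite-dimensional spaces are closed under pointwise limits. It therefore suffices to show that each of the two spaces consists of pointwise limits of elements of the other.

Let $p(s)=P_{c(s,\cdot)}$ be a one-parameter family, and let $P_{s,t}$ be transport along $c(s,\cdot)|_{[0,t]}$. On each strip where $c$ is smooth, trivialize $c^*E$ by the maps $P_{s,t}$. The horizontal lift of $\partial_t$ is then $\partial_t$. The horizontal lift of $\partial_s$ is $\partial_s-A$, where $A(s,t)$ is the vertical part of $\partial_sP_{s,t}$, pulled back to $F$. By the definition of curvature,
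$$P_{s,t}^*R(\partial_tc,\partial_sc)=-[\partial_t,\partial_s-A]=\partial_tA.$$
The field $A$ is continuous across the strips, since it involves no $t$-derivative. The loops are based at $x$, so $A(s,0)=0$ and $A(s,1)=\delta p(s)$. Thus
$$\delta p(s)=\int_0^1P_{s,t}^*R(\partial_tc,\partial_sc)\,dt.\tag{3}$$
Taking Riemann sums shows that every element of $\mathfrak h$ is a pointwise limit of elements of $\mathfrak R_x$.

Conversely, let $b$ be a path from $x$ to $y$, and let $v,w\in T_yM$. Choose a smooth map $\sigma:\mathbb R^2\to M$ with $\sigma(0)=y$, $\partial_1\sigma(0)=v$ and $\partial_2\sigma(0)=w$. Fix $\varepsilon>0$. Let $p(s)$ be transport along $b$, then around the $\sigma$-image of the rectangle
$$(0,0)\to(0,s)\to(\varepsilon,s)\to(\varepsilon,0)\to(0,0),$$
and then back along $b$.

Only the second side of the rectangle contributes to (3), because on every other piece $\partial_sc$ and $\partial_tc$ are linearly dependent. Hence $\mathfrak h$ contains
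$$\frac1\varepsilon\,\delta p(0)=\frac1\varepsilon\int_0^\varepsilon Q_r^*R\big(\partial_1\sigma(r,0),\partial_2\sigma(r,0)\big)\,dr,$$
where $Q_r$ is transport along $b$ followed by $\sigma(\cdot,0)|_{[0,r]}$. As $\varepsilon\to0$, this tends pointwise to $P_b^*R_y(v,w)$. Such fields span $\mathfrak R_x$. ∎

Under (a), families consist of isometries, so $\mathfrak h$ consists of Killing fields and is finite-dimensional. Thus either hypothesis gives $\mathfrak h=\mathfrak R_x$, of finite dimension $d$.

Choose families $p_1,\dots,p_d$ through the identity whose velocities form a basis of $\mathfrak h$, and define the family
$$\phi(z)=p_1(z_1)\cdots p_d(z_d).$$
Then $\delta\phi_0:\mathbb R^d\to\mathfrak h$ is an isomorphism. With evaluation points $u_1,\dots,u_N$ for $\mathfrak h$, the map $z\mapsto(\phi(z)u_1,\dots,\phi(z)u_N)$ is therefore an immersion at $0$. So there is an open ball $B$ about $0$ on which $\phi$ is injective and every $\delta\phi_z$ is an isomorphism. If $d=0$, then $B$ is a point and $\phi(0)=\mathrm{id}$.

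**Lemma 2.** *Let $p$ be a family with $p(a)\in\phi(B)$. Then $p=\phi\circ f$ near $a$, for a smooth map $f$ into $B$.*

*Proof.* Write $p(a)=\phi(z_0)$. Consider the ordinary differential equation in $B$, with parameter $v$,
$$\dot z(t)=(\delta\phi_{z(t)})^{-1}\big(\delta p_{a+tv}(v)\big),\qquad z(0)=z_0.$$
Its right side is defined because $\delta p$ takes values in $\mathfrak h$, and it is smooth by finite evaluation. For $v=0$ the solution is constant. So for small $v$ the solution $z_v$ exists on $[0,1]$ and depends smoothly on $v$.

The equation says that $t\mapsto\phi(z_v(t))$ and $t\mapsto p(a+tv)$ have the same logarithmic derivative and the same initial value. By (2) they coincide. Set $f(a+v)=z_v(1)$. ∎

**The Lie group.** The injective maps $k\phi:B\to H$, for $k\in H$, cover $H$. Lemma 2, applied to the families $k^{-1}k'\phi$, shows that their transition maps have open domains and are smooth. They therefore form an atlas. Lemma 2, applied to $k^{-1}p$, shows that every family $p$ is smooth for this atlas.

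In particular, the family
$$(z,z')\mapsto k\phi(z)\,\big(k'\phi(z')\big)^{-1}$$
is smooth, so the group operations are smooth. The action on $F$ is smooth because the charts are families. The continuous maps $h\mapsto hu$ separate the elements of $H$, so $H$ is Hausdorff.

**The identity component.** Write $\phi(z)=P_{c_z}$. For $z\in B$, the loop $c_z$ is homotopic to $c_0$, and $P_{c_0}=\mathrm{id}$. Thus $\phi(z)=P_{c_0}^{-1}P_{c_z}\in H_x^\circ$, and the subgroup $H_x^\circ$ is open.

A contractible loop can be reparametrized to be smooth without changing its transport. A smooth contraction then gives a family in $H_x^\circ$ joining that transport to the identity. So $H_x^\circ$ is connected, and is the identity component. Since $\pi_1(M,x)$ maps onto $H/H_x^\circ$, there are countably many components. As $H_x^\circ$ is generated by a compact neighbourhood of the identity, $H$ is $\sigma$-compact and hence second countable.

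**The Lie algebra.** Differentiating the action maps $T_{\mathrm{id}}H$ to vector fields on $F$. As for any smooth left action, this map preserves brackets when the bracket on $T_{\mathrm{id}}H$ is defined by right-invariant fields, which is the convention of [CS]. In the chart $\phi$ the map is $\delta\phi_0$. It is therefore an isomorphism onto $\mathfrak h=\mathfrak R_x$. In particular, $\mathfrak R_x$ is a Lie algebra of complete vector fields.

**Uniqueness.** Let $H'$ be the same group with another Lie structure acting smoothly on $F$. The subgroup
$$\{(h,h')\in H\times H':\ hu=h'u\text{ for all }u\in F\}$$
is closed, hence a Lie subgroup. Its projections to $H$ and $H'$ are bijective homomorphisms of second countable Lie groups, hence diffeomorphisms [Le, Chapters 7 and 20]. The two structures agree. This proves Theorem A. ∎

## 5. Proof of Corollary B

For a coordinate ball $U\subset M$, choose a path from $x$ to its centre. For $y\in U$, let $S_y:F\to E_y$ be transport along this path followed by the ray to $y$. The maps $S_y$ trivialize $E|_U$ smoothly and by isometries.

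Concatenation of paths gives $P_{c*}\mathfrak R_{c(0)}=\mathfrak R_{c(1)}$ for every $c$. Hence the maps $S_{y*}$ identify $\mathfrak R|_U\subset\mathfrak K|_U$ with $U\times\mathfrak R_x\subset U\times\mathfrak K_x$, preserving brackets. By finite evaluation, a section of $\mathfrak K$ is smooth in this trivialization exactly when it is a smooth vector field on $E|_U$. So $\mathfrak R$ is a Lie algebra subbundle of $\mathfrak K$.

**Part 1.** Locally, the covariant derivative of a section $V$ along $c$ is $\dot V+[\omega(\dot c),V]$. Thus (1) reads
$$\frac d{dt}P_t^*V(t)=P_t^*\nabla_{\dot c}V.\tag{4}$$
Hence $V$ is parallel exactly when $V(t)=P_{t*}V(0)$.

**Part 2.** The bundle $\mathfrak R$ contains the curvature fields. If $V$ is a section of $\mathfrak R$, the left side of (4) lies in $\mathfrak R_{c(0)}$, so $\mathfrak R$ is $\nabla$-invariant.

Any $\nabla$-invariant subbundle inherits a connection from $\mathfrak K$. By uniqueness for linear differential equations, it is preserved by the parallel translations of $\mathfrak K$. If it contains the curvature fields, it contains $\mathfrak R$ by Part 1.

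**Part 3.** For coordinate balls $U,U'$ with maps $S,S'$ as above,
$$(y',h,y)\mapsto S'_{y'}\,h\,S_y^{-1}$$
is a bijection from $U'\times H\times U$ onto the transports from points of $U$ to points of $U'$. Changing these charts multiplies $h$ on each side by a map of the form $y\mapsto\widetilde S_y^{-1}S_y$. Such maps are families, so they are smooth. In these charts, source and target are projections, and the remaining operations are those of $H$. Thus $\Theta$ is a locally trivial Lie groupoid.

The fibre of its algebroid at $y$ consists of the velocities at $\mathrm{id}_{E_y}$ of curves with source $y$. Using a ball centred at $y$, write such a curve as $S_{y(s)}h(s)S_y^{-1}$, with $y(0)=y$ and $h(0)=\mathrm{id}$. Transport along rays is horizontal, so its velocity is
$$\dot y(0)^h+S_{y*}\dot h(0).$$
By Theorem A, these velocities fill $(T_yM)^h\oplus\mathfrak R_y$. The anchor sends this velocity to $\dot y(0)$, so its kernel is $\mathfrak R_y$. ∎

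The kernel of the holonomy algebroid in [CS] has as its fibre at $x$ the Lie algebra of $H_x$, regarded there as a second countable Lie subgroup of the isometry group of $E_x$. By the uniqueness in Theorem A, this is the same Lie group as ours. Hence $\mathfrak H_x=\mathfrak R_x$ in both senses of [CS].
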